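# Random Fibonacci Sequences Beyond All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the recurrence $x_{n+1}=x_n\pm\beta x_{n-1}$ we prove that the expansion of the Lyapunov exponent $\lambda(\beta)$ in powers of $\beta^{-1}$, suitably truncated, has error $O(e^{-c\sqrt\beta})$. Its $n$th coefficient is a monic rational polynomial of degree $n$ in $[\Gamma(3/4)/\Gamma(1/4)]^2$, which confirms a conjecture of Sire and Krapivsky. The companion series for the invariant density diverges almost everywhere, and the invariant measure is never smooth: it has no density of class $C^\alpha$ with $\alpha>\sqrt\beta-1/2$. The curve $\lambda(\beta)$, long suspected to be a fractal, has dimension one.

PACS numbers: 02.50.-r, 05.45.Df, 72.15.Rn

## I. INTRODUCTION

If a fair coin decides at each step whether the Fibonacci rule adds or subtracts, the sequence still grows exponentially [1], at a rate determined by Viswanath [2]. Embree and Trefethen [3] inserted a parameter $\beta>0$,

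$$x_{n+1}=x_n\pm\beta x_{n-1},\tag{1}$$

and computed $\lambda(\beta)=\lim n^{-1}\ln|x_n|$ numerically. For $\beta>1/4$ their curve looks like a fractal.

Sire and Krapivsky [4] expanded $\lambda$ for small and large $\beta$. The small $\beta$ series counts even-visiting walks, whose asymptotics were analyzed in Ref. [5]. The large $\beta$ series,

$$\lambda\sim\frac12\ln\beta+\sum_{n\ge1}a_n\beta^{-n},\qquad a_1=c_1\equiv\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2},\tag{2}$$

was derived formally to fourth order, along with a series $\sum\beta^{-n}P_n(r)$ for the invariant density of the rescaled ratio of consecutive terms. Reference [4] left several questions open. Are all the $a_n$ rational polynomials in $c_1$? How well do the series represent the true quantities? How can a perturbatively smooth density be reconciled with the singular measure, full of plateaux, found at $\beta=1$? Is the curve a fractal?

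The large $\beta$ limit is equivalent to the band center anomaly of the Anderson model [6]. There, expansions to all orders were justified by Campanino and Klein [7] for absolutely continuous disorder. Sadel and Schulz-Baldes [8] covered discrete disorder, with error constants whose growth with the order is not controlled. The exact solution at $\beta=1$ was extended in Ref. [9] to $\delta\equiv\beta^{-1/2}=2\cos(\pi/k)$. Bourgain [10] obtained a $C^k$ invariant density, for any given $k$, when $\delta$ is small enough and obeys arithmetic conditions. A sharp entropy criterion for absolute continuity has recently been announced [11]. Upper bounds on regularity of Halperin's type [12] detect an excess of mass on short intervals, so they cannot limit the number of derivatives of a density.

In Sec. II we prove that there are constants $C$ and $\beta_0$ such that, for all $\beta\ge\beta_0$ and all $N\ge1$,

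$$\Big|\lambda-\frac12\ln\beta-\sum_{n=1}^Na_n\beta^{-n}\Big|\le\frac1\beta\Big(\frac{CN^2}{\beta}\Big)^N.\tag{3}$$

With $N=\lfloor e^{-1}\sqrt{\beta/C}\rfloor$ the error is $O(e^{-c\sqrt\beta})$. We also prove the conjecture on the $a_n$, and show that the series for the density diverges. In Sec. III we prove that, for every $\beta$, the invariant measure has no $C^\alpha$ density with $\alpha>\sqrt\beta-1/2$, and that plateaux are absent for $\beta>1$. In Sec. IV we show that the curve $\lambda(\beta)$ has dimension one. The questions that remain open are listed in Sec. V.

## II. PERTURBATION THEORY

Let $s_n$ be the signs in Eq. (1). Put $\psi_n=\sigma_n\delta^nx_n$, where $\sigma_0=\sigma_1=1$ and $\sigma_{n+1}=-s_n\sigma_{n-1}$. Then

$$\psi_{n+1}=\epsilon_n\delta\,\psi_n-\psi_{n-1},$$

and the $\epsilon_n=\sigma_n\sigma_{n+1}=-s_n\epsilon_{n-1}$ are again independent fair signs. Hence $\lambda=\frac12\ln\beta+\gamma(\delta)$, where $\gamma$ is the Lyapunov exponent of random products of

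$$M_\pm=\begin{pmatrix}\pm\delta&-1\\1&0\end{pmatrix}.$$

We write $v=(v_1,v_2)=|v|(\cos\phi,\sin\phi)$ and $r=v_1/v_2$. The matrices $M_+M_-^{-1}$ and $M_-^{-1}M_+$ are nontrivial upper and lower shears, so the group generated is noncompact and strongly irreducible. By Furstenberg's theorem [1,13], the random map $r\to\pm\delta-1/r$ has a unique invariant probability measure $\nu$, and $\gamma$ is the average of $\ln(|M_\pm v|/|v|)$ over $\nu$ and the sign. Uniqueness implies that $\nu$ is even. If it has a density $P$, then

$$2P(r)=\tilde P(r+\delta)+\tilde P(r-\delta),\qquad\tilde P(r)\equiv r^{-2}P(1/r),\tag{4}$$

which is the equation studied in Ref. [4]. Below, $C$ and $c$ denote positive constants that may change from line to line.

### A. Strong disorder expansion

Let $TV(v)=\frac12[V(M_+v)+V(M_-v)]$. For $V=\kappa\ln|v|+h(\phi)$, with $h$ continuous and $\pi$-periodic, $T^2V-V$ depends only on $\phi$, and

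$$\int(T^2V-V)\,d\nu=2\kappa\gamma.\tag{5}$$

If $V$ makes the integrand nearly constant, we learn $\gamma$ without knowing $\nu$. Correctors of this kind are used in Ref. [8]. To control all orders at once we estimate them in shrinking complex strips, as in averaging theory [14].

Up to an overall sign, the four products of two matrices $M_\pm$ are

$$g(\delta)=\begin{pmatrix}1&\pm\delta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\pm\delta&1\end{pmatrix}.$$

Taylor expansion gives $T^2-1=\sum_{m\ge1}\delta^{2m}\mathcal D_m$, with $\mathcal D_1=\frac12(v_2\partial_1)^2+\frac12(v_1\partial_2)^2$. Explicitly,

$$\mathcal D_1h=\tfrac12\sqrt\omega\,(\sqrt\omega\,h')',\qquad\mathcal D_1\ln|v|=\tfrac12\cos^22\phi,$$

where $\omega=(3+\cos4\phi)/4$ has positive real part for $|{\rm Im}\,\phi|\le\rho_0\equiv1/4$.

For $\rho\le\rho_0$, let $\|\cdot\|_\rho$ be the supremum norm on $\pi$-periodic functions analytic in $|{\rm Im}\,\phi|\le\rho$. Set $[V]_\rho=|\kappa|+\|h'\|_\rho+\|h''\|_\rho$. We need two estimates.

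First, given $u$, the equation $\mathcal D_1h+u=b$ has a periodic solution $h$ when $b$ is the mean of $u$ with weight $d\phi/\sqrt\omega$. Indeed $\sqrt\omega\,h'=2\int(b-u)\,d\phi/\sqrt\omega$ is then periodic, and the integration constant can be chosen to make $h$ periodic. This formula gives

$$|b|+[h]_\rho\le C\|u\|_\rho.\tag{6}$$

Second, let $0\le\rho<\rho'\le\rho_0$. For complex $\delta$ with $|\delta|\le(\rho'-\rho)/C$, the map $g(\delta)$ sends the strip of width $\rho$ into that of width $\rho'$. There $V(gv)-V(v)$ is analytic in $\delta$, and its second $\delta$ derivative is at most $C[V]_{\rho'}$. Cauchy's inequality for this second derivative yields

$$\|\mathcal D_mV\|_\rho\le C\Big(\frac C{\rho'-\rho}\Big)^{2m-2}[V]_{\rho'}.\tag{7}$$

Fix $\kappa\in\{0,1\}$ and an observable $\chi(\phi)$ with $\|\chi\|_{\rho_0}\le1$. We solve

$$T^2V-V+\delta^2\chi=\sum_{n\ge1}b_n\delta^{2n}\tag{8}$$

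by a formal series $V=\sum\delta^{2n}V_n$, with $V_0=\kappa\ln|v|+h_0$ and $V_n=h_n$ for $n\ge1$. The successive orders are

$$\mathcal D_1V_0+\chi=b_1,\qquad\mathcal D_1h_n+\sum_{j=1}^n\mathcal D_{j+1}V_{n-j}=b_{n+1},$$

and each is solved by the first estimate.

Given $N$, put $\rho_n=\rho_0(1-n/2N)$ and $u_n=[V_n]_{\rho_n}$ for $n\le N$. Equations (6) and (7) give $u_0\le C$ and

$$u_n\le\sum_{j=1}^n(CN)^{2j}u_{n-j}.$$

Since $\sum_{j\ge1}4^{-j}<1$, induction yields $u_n\le u_0(2CN)^{2n}$.

The truncation $V^N=\sum_{n<N}\delta^{2n}V_n$ satisfies Eq. (8) through order $\delta^{2N}$. What is left over is

$$\sum_{n<N}\ \sum_{j\ge N-n}\delta^{2n+2j+2}\,\mathcal D_{j+1}V_n.$$

Apply Eq. (7) with $\rho=0$ and $\rho'=\rho_n\ge\rho_0/2$. For $\delta$ below a constant independent of $N$, the sum over $j$ is dominated by a convergent geometric series, and we obtain

$$\Big|T^2V^N-V^N+\delta^2\chi-\sum_{n=1}^Nb_n\delta^{2n}\Big|\le\delta^2(CN\delta)^{2N}\tag{9}$$

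for all real $\phi$. Now integrate against $\nu$ and use Eq. (5). The choice $\kappa=1$, $\chi=0$ proves Eq. (3), with $a_n=b_n/2$. The choice $\kappa=0$ expands $\int\chi\,d\nu$, with error $(CN^2/\beta)^N$ after $N$ terms.

### B. The coefficients

The correctors $h_n$ involve elliptic integrals, so the algebraic structure is easier to see in Eq. (4). Let $D=d/dr$, $q=1+r^4$, $p=q^{-1/2}$, and

$$\tanh^2\frac x2=\sum_{k\ge1}t_kx^{2k}=\frac{x^2}4-\frac{x^4}{24}+\cdots.$$

Consider formal series

$$\Pi=p\sum_{n\ge0}\delta^{2n}f_n,\qquad J=\sum_{k\ge1}t_k\delta^{2k}D^{2k-1}\Pi,\qquad P=\Pi+J',$$

with $f_0=1$ and $f_n(r)=f_n(-r)=f_n(1/r)$. Then $\tilde\Pi=\Pi$.

Suppose that $J(1/r)=J(r)$. Differentiating this relation gives $\tilde P=\Pi-J'$. The identity $\cosh x\,[1-\tanh^2(x/2)]=1+\tanh^2(x/2)$ then gives $P=\cosh(\delta D)\tilde P$, which is Eq. (4) as a formal series.

The condition on $J$ has a first integral, of the kind familiar from Ref. [15]. Define

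$$E=\frac12\sum_{k\ge1}t_k\delta^{2k}\sum_{i=0}^{2k-2}(-1)^i\,D^i\Pi\;D^{2k-2-i}\Pi.$$

The derivative of the inner sum telescopes, so $E'=\Pi J$. Using $\tilde\Pi=\Pi$,

$$\frac d{dr}\big[E(r)+E(1/r)\big]=\Pi(r)\big[J(r)-J(1/r)\big].$$

It therefore suffices to solve

$$E(r)+E(1/r)=\delta^2/8.\tag{10}$$

At order $\delta^2$ this holds because $(1+r^4)p^2=1$. For $n\ge1$, write the coefficient of $\delta^{2n+2}$ in $E$ as $\frac14p^2f_n+e_n$, where $e_n$ involves only $f_0,\dots,f_{n-1}$. Then Eq. (10) is solved by

$$f_n(r)=-4\big[e_n(r)+e_n(1/r)\big],\tag{11}$$

which has the required symmetry. No integration is involved. For instance,

$$f_1=-\frac{r^2}q+\frac{10\,r^6}{3q^3}.$$

Let $\mathcal R_n$ be the span over $\mathbb Q$ of the functions $r^a/q^b$ with $0\le a\le4b$ and $a\equiv2n\pmod4$. It is invariant under $r\to1/r$, and $\mathcal R_m\mathcal R_n\subset\mathcal R_{m+n}$. Differentiating $r^aq^{-b-1/2}$ lowers the exponent of $r$ by one modulo 4 and improves the decay at infinity. Induction in Eq. (11) thus gives $f_n\in\mathcal R_n$. Likewise the coefficient of $\delta^{2n}$ in $J/r$ lies in $p\mathcal R_n$, since $J$ is odd and so divisible by $r$. In particular, every coefficient of $P$ is a smooth density on the projective line.

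We next connect $P$ with the numbers $b_n$. Let $P^N$ be $P$ truncated after order $\delta^{2N}$. By Taylor's formula, one step of the random map changes $P^N$ by $O(\delta^{2N+2})$, uniformly as a density in $\phi$. Hence $\int(Tu-u)P^Ndr=O(\delta^{2N+2})$ for any $u(\phi)$ with bounded $L^1$ norm. Now $V^N$ differs from $\kappa\ln|v_2|$ by such a function, and $T\ln|v_2|=\ln|v_2|+\ln|r|$. Integrating the expression in Eq. (9) against $P^N$ gives the identity of formal series

$$\Big(\sum_nb_n\delta^{2n}\Big)\int P\,dr=2\kappa\int P\ln|r|\,dr+\delta^2\int\chi P\,dr.\tag{12}$$

Write $P/\int P\,dr=\sum\beta^{-n}P_n$. The case $\kappa=0$ of Eqs. (9) and (12) reads

$$\Big|\int\chi\,d\nu-\sum_{n<N}\beta^{-n}\int\chi P_n\,dr\Big|\le\Big(\frac{CN^2}\beta\Big)^N.\tag{13}$$

For $\kappa=1$ we use $\int P\,dr=\int\Pi\,dr$ and $\int\Pi\ln|r|\,dr=0$, the latter because $\tilde\Pi=\Pi$. After an integration by parts,

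$$\sum_{n\ge1}a_n\beta^{-n}=-\frac{\int r^{-1}J\,dr}{\int\Pi\,dr}=\frac{\sum_{n\ge1}A_n\beta^{-n}}{\sum_{n\ge0}Z_n\beta^{-n}},\tag{14}$$

where both integrals have been divided by $\int p\,dr$. Each $A_n$ and $Z_n$ is an average $\langle f\rangle=\int fp\,dr/\int p\,dr$ of some $f\in\mathcal R_n$. These averages are ratios of Euler beta functions:

$$\Big\langle\frac{r^a}{q^b}\Big\rangle=\frac{B\big(\frac{a+1}4,\ b+\frac12-\frac{a+1}4\big)}{B\big(\frac14,\frac14\big)}.$$

By $\Gamma(z+1)=z\Gamma(z)$, this is rational for $a\equiv0$. For $a\equiv2\pmod4$ it is a rational multiple of $B(\frac34,\frac34)/B(\frac14,\frac14)=2c_1$. Thus $A_n$ and $Z_n$ are rational for even $n$, and rational multiples of $c_1$ for odd $n$.

From $\langle r^2/q\rangle=2c_1$ and $\langle r^6/q^3\rangle=3c_1/10$ we get $Z_0=1$, $Z_1=-c_1$ and $A_1=c_1$. Equation (14) becomes

$$a_1=c_1,\qquad a_n=c_1a_{n-1}+A_n-\sum_{j=2}^{n-1}Z_ja_{n-j}\quad(n\ge2).$$

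By induction, all terms after the first have degree less than $n$ in $c_1$, and all have the parity of $n$. We conclude that

$$a_n=c_1^n+\mu_{n,1}c_1^{n-2}+\mu_{n,2}c_1^{n-4}+\cdots,\qquad\mu_{n,j}\in\mathbb Q,\tag{15}$$

a polynomial in $c_1$. This proves the conjecture of Ref. [4]. Since $c_1=2\pi^2/\Gamma(1/4)^4$, and $\pi$ and $\Gamma(1/4)$ are algebraically independent [16], every $a_n$ is transcendental. In particular none vanishes.

As a check, $A_2=\frac{13}{144}-\frac1{12}=\frac1{144}$, so $a_2=c_1^2+\frac1{144}$, as in Ref. [4]. The value $a_3=0.0105345239$ given there matches the form (15) with $\mu_{3,1}=19/240$.

### C. Divergence of the series for the density

Since $\Pi(1/r)=r^2\Pi(r)$, the condition $J(r)=J(1/r)$ can be written as

$$\sum_{k\ge1}t_k\delta^{2k}\mathcal L_k\Pi=0,\qquad\mathcal L_k=D^{2k-1}+(r^2D)^{2k-1}r^2.$$

We have $\mathcal L_1(pf)=pqf'$, so

$$\tfrac14\,pq\,f_n'=-\sum_{k=2}^{n+1}t_k\,\mathcal L_k(pf_{n+1-k}).$$

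Let $r_0$ be a zero of $q$, and assume that $f_j$ has a pole of order at most $3j$ there for each $j<n$. The $k$th term on the right then has a singularity of order at most $3n+\frac52-k$. Hence $f_n$ has a pole of order at most $3n$, and only $k=2$ contributes to the coefficient $B_n$ of $(r-r_0)^{-3n}$. The leading part of $\mathcal L_2$ at $r_0$ is $(1+r_0^8)D^3=2D^3$, and $|q'(r_0)|=4$. Therefore

$$|B_n|=\frac{(3n-\frac52)(3n-\frac32)(3n-\frac12)}{36\,n}\,|B_{n-1}|,\qquad B_0=1,$$

and $|B_n|\ge(cn)^{2n}$.

Adding $J'$ and dividing by $\int P\,dr$ introduces only weaker singularities, apart from the overall factor $1/\int p\,dr$. Thus $P_n=pQ_n/q^{3n}$, where $Q_n$ is a polynomial of degree at most $12n$ with $|Q_n(r_0)|\ge(cn)^{2n}$.

For any bounded set $I\subset\mathbb R$ of positive measure, the Remez and Bernstein inequalities [17] give $|Q(r_0)|\le C_I^{\deg Q}\sup_I|Q|$ for all polynomials $Q$. Consequently

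$$\sup_I|P_n|\ge(c_In)^{2n}.\tag{16}$$

If $\sum\beta^{-n}P_n(r)$ converged on a set of positive measure, its terms would be uniformly bounded on a subset of positive measure, contradicting Eq. (16). The series therefore diverges for almost every $r$, whatever the value of $\beta$.

## III. THE INVARIANT MEASURE

### A. Limited smoothness

For $\alpha=m+\theta$, with $m\ge0$ an integer and $0<\theta\le1$, we say that a function is $C^\alpha$ if its $m$th derivative is locally Hölder continuous with exponent $\theta$. Suppose that $\nu$ has a $C^\alpha$ density $P$ on $\mathbb R$, with

$$\alpha>\sqrt\beta-\tfrac12.\tag{17}$$

We derive a contradiction by solving Eq. (4) backwards, which turns it into an equation with contracting arguments. Such an equation upgrades finite smoothness to analyticity. The idea is akin to the bootstrapping used by Lewis and Zagier [18] for their three-term equation. Constants here may depend on $P$, $\alpha$ and $\beta$.

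The function $F=\tilde P$ is even, and it is $C^\alpha$ away from the origin. Equation (4) gives $F(s)=2P(s+\delta)-F(s+2\delta)$, so $F$ is $C^\alpha$ at the origin too. Both $F$ and $P$ are then $O(s^{-2})$ at infinity. Iterating the last relation, we find for $s>-\delta$

$$F(s)=2\sum_{k\ge0}(-1)^kg_k(s)^2F(g_k(s)),\qquad g_k(s)=\frac1{s+(2k+1)\delta}.\tag{18}$$

Each $g_k$ maps the half-plane $\Omega=\{{\rm Re}\,s>-\delta/2\}$ into the closed disk $\Delta$ with diameter $[0,2/\delta]$. This disk is a compact subset of $\Omega$.

For a word $w=(k_1,\dots,k_n)$ let $g_w=g_{k_n}\circ\cdots\circ g_{k_1}$. The $n$th iterate of Eq. (18) is

$$F(s)=2^n\sum_w\pm\,g_w'(s)\,F(g_w(s)),\tag{19}$$

with signs depending only on $w$. Put $y_w=g_w(1)\in(0,1/\delta)$ and $\ell_w=|g_w'(1)|$.

The map $g_w$ is a Möbius map of determinant $\pm1$. Its denominator is $\xi s+\eta$ with $\eta\ge\delta\xi\ge0$, as one sees by multiplying the matrices of the $g_k$. So $|\xi s+\eta|\ge\eta/2\ge c(\xi+\eta)$ on $\Omega$. Since $\ell_w=(\xi+\eta)^{-2}$, on bounded subsets of $\Omega$ we have

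$$|g_w'(s)|\le C\ell_w,\qquad|g_w(s)-y_w|\le C\ell_w.\tag{20}$$

The key estimate balances the factor $2^n$ against the contraction. Let $\zeta=\alpha+\frac12$. For $s>0$, the midpoint rule for a convex function gives

$$2\sum_k|g_k'(s)|^{1+\alpha}g_k(s)^{-\zeta}=2\sum_k\big[s+(2k+1)\delta\big]^{-\zeta-1}\le\frac1\delta\int_s^\infty\frac{dx}{x^{\zeta+1}}=\frac{s^{-\zeta}}{\zeta\delta}.$$

Iterate this inequality, set $s=1$, and use $y_w<1/\delta$. The result is

$$2^n\sum_w\ell_w^{1+\alpha}\le\delta^{-\zeta}(\zeta\delta)^{-n}.\tag{21}$$

Condition (17) says precisely that $\zeta\delta>1$, so the right side decays geometrically.

For $y\in[0,1/\delta]$, let $\tau_y$ be the Taylor polynomial of $F$ of degree $m$ at $y$. Its coefficients are bounded uniformly in $y$, and $|F(z)-\tau_y(z)|\le C|z-y|^\alpha$ for $z\in[0,2/\delta]$. Define

$$F_n(s)=2^n\sum_w\pm\,g_w'(s)\,\tau_{y_w}(g_w(s)),$$

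with the signs of Eq. (19). This function is analytic in $\Omega$, because $\sum_w\ell_w<\infty$ for each $n$. Equations (19)–(21) show that $F_n(s)\to F(s)$ for real $s>-\delta/2$.

To obtain convergence for complex $s$, write

$$F_{n+1}(s)-F_n(s)=2^n\sum_w\pm\,g_w'(s)\,R_{y_w}(g_w(s)),$$

$$R_y(z)=2\sum_k(-1)^kg_k(z)^2\,\tau_{g_k(y)}(g_k(z))-\tau_y(z).$$

The function $R_y$ is analytic in $\Omega$, and bounded on compact subsets uniformly in $y$. For real $z\in[0,2/\delta]$, both of its terms are within $C|z-y|^\alpha$ of $F(z)$. For the first term this follows from Eq. (18) and $|g_k(z)-g_k(y)|\le\delta^{-2}|z-y|$.

So $R_y$ vanishes at $y$ to order at least $m+1$. The maximum principle, applied to $R_y(z)/(z-y)^{m+1}$ on a disk slightly larger than $\Delta$, gives $|R_y(z)|\le C|z-y|^\alpha$ throughout $\Delta$. By Eqs. (20) and (21),

$$|F_{n+1}-F_n|\le C(\zeta\delta)^{-n}$$

on bounded subsets of $\Omega$. Hence $F$ extends analytically to $\Omega$.

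Equation (18) persists in $\Omega$. As $F$ is bounded on $\Delta$, that equation shows that it is bounded on all of $\Omega$. Being even, $F$ also extends boundedly to ${\rm Re}\,s<\delta/2$. It is thus a bounded entire function, hence constant, and cannot be a probability density.

We have proved that *for every $\beta>0$, the invariant measure has no $C^\alpha$ density with $\alpha>\sqrt\beta-1/2$.* In particular it never has an infinitely smooth density. By Bourgain's theorem [10], the threshold cannot be replaced by a constant independent of $\beta$.

### B. Plateaux

At $\beta=1$ the measure of an interval of length $\varepsilon$ adjacent to a rational point is exponentially small in $1/\varepsilon$ [4]. A standard argument shows that such plateaux are exceptional.

Let $\beta>1/4$, and suppose that $\delta$ is not of the form $2\cos(\pi/k)$ with $k\ge3$ an integer. By Hecke's theorem [19], the group generated by $r\to r+\delta$ and $S:r\to-1/r$ is then not discrete. Since $SM_\pm S^{-1}=M_\mp^{-1}$ as Möbius maps, the group generated by $M_\pm$ has index at most two in it, and is not discrete either.

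The Lie algebra of its closure is nonzero and invariant under two opposite shears, so the closure is all of $PSL_2(\mathbb R)$. The $M_\pm$ are elliptic, so their inverses are limits of their positive powers. Products of the $M_\pm$ alone are therefore dense, and $\nu$ has full support.

By density and compactness, there are $L$ and $\varepsilon_0$ with the following property. Every arc $I$ of length at most $\varepsilon_0$ in $\phi$ is at least doubled in length by $M^{-1}$, for some product $M$ of at most $L$ factors. Invariance gives $\nu(I)\ge2^{-L}\nu(M^{-1}I)$. Repeating until the length exceeds $\varepsilon_0$, we obtain

$$\nu(I)\ge c\,|I|^L\tag{22}$$

for all arcs. Above $1/4$, plateaux can thus occur only at $\beta=1/[4\cos^2(\pi/k)]$. These are the values solved in Ref. [9], and $\beta=1$ is the largest of them.

## IV. THE CURVE $\lambda(\beta)$

Fix a compact interval $K\subset(0,\infty)$ of values of $\delta$. We use Le Page's theorem [20]: the top Lyapunov exponent is Hölder continuous in a parameter on which finitely many invertible matrices depend smoothly, provided that the semigroup they generate is strongly irreducible and contracting for each parameter value. It applies here because $M_+M_-$ is hyperbolic. Let $\theta>0$ be a Hölder exponent of $\gamma$ near $K$.

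We combine this with a representation by logarithmic potentials, as in Ref. [21]. For a product $M$ of $n$ factors $M_\pm$, the sum $\|M\|^2$ of the squared entries is a monic polynomial of degree $2n$ in $\delta$. Hence

$$\gamma_n(\delta)\equiv\frac1n\,\mathbb E\ln\|M\|=\int\ln|\delta-z|\,d\varrho_n(z)$$

for a probability measure $\varrho_n$ on $\mathbb C$. The quantity

$$\Big|\ln\frac{|\delta+\varepsilon-z|}{|\delta-\varepsilon-z|}\Big|$$

can only increase when $z$ is replaced by its real part. For real $z$, its integral over $\delta\in K$ is at most $C\varepsilon\ln(1/\varepsilon)$, uniformly in $z$. Since $\gamma_n\to\gamma$ pointwise, Fatou's lemma gives

$$\int_K|\gamma(\delta+\varepsilon)-\gamma(\delta-\varepsilon)|\,d\delta\le C\varepsilon\ln(1/\varepsilon)$$

for small $\varepsilon$. The moving average of $\gamma$ over $[\delta-\varepsilon,\delta+\varepsilon]$ therefore has total variation at most $C\ln(1/\varepsilon)$ on $K$. It differs from $\gamma$ by at most $C\varepsilon^\theta$.

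Divide $K$ into any $m\ge2$ intervals and take $\varepsilon=cm^{-1/\theta}$. The oscillations of $\gamma$ on these intervals add up to at most $C\ln m$. Returning to the variable $\beta$, we find that on any compact range in $(0,\infty)$

$$\sum_{j=1}^m\ \underset{[\beta_{j-1},\beta_j]}{\rm osc}\ \lambda\le C\ln m\tag{23}$$

for every partition $\beta_0<\dots<\beta_m$.

An inscribed polygon with $m$ sides thus has length $O(\ln m)$, and the graph is covered by $O(m\ln m)$ squares of side $1/m$. *Its box and Hausdorff dimensions are both equal to one.* In the sense of dimension, the curve is not a fractal.

## V. DISCUSSION

These results reconcile the perturbative and singular pictures of Ref. [4]. Analytic observables agree with perturbation theory up to $O(e^{-c\sqrt\beta})$, although the density is never smooth. Each term $P_n$ is analytic, so the lack of smoothness is invisible at every order. The plateaux at $\beta=1$ have a different origin, the discreteness of the underlying group, and they are absent for all larger $\beta$. As for $\lambda$, Eq. (3) shows that any irregularity at large $\beta$ has exponentially small amplitude.

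Three questions are not settled here.

First, we have proved divergence for the series of the density, but not for the series (2). Equation (3) gives $|a_n|\le(Cn)^{2n}$. A matching lower bound would require ruling out cancellations in the integrals (14).

Second, we have not decided whether $\lambda(\beta)$ is infinitely differentiable for large $\beta$. Equation (23) limits how rough the curve can be, but it does not imply even finite length. The argument of Sec. III A does not transfer, since we know of no functional equation for $\lambda$ in the variable $\beta$.

Third, it would be interesting to know whether $\sqrt\beta$ is the true order of smoothness of the invariant density for every large $\beta$.

## References

[1] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[2] D. Viswanath, Math. Comp. **69**, 1131 (2000).

[3] M. Embree and L. N. Trefethen, Proc. R. Soc. Lond. A **455**, 2471 (1999).

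[4] C. Sire and P. L. Krapivsky, J. Phys. A **34**, 9065 (2001); cond-mat/0106457.

[5] M. Bauer, D. Bernard and J. M. Luck, J. Phys. A **34**, 2659 (2001); cond-mat/0102512.

[6] M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981); B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).

[7] M. Campanino and A. Klein, Commun. Math. Phys. **130**, 441 (1990).

[8] C. Sadel and H. Schulz-Baldes, Ann. Probab. **38**, 2224 (2010).

[9] É. Janvresse, B. Rittaud and T. de la Rue, Ann. Inst. H. Poincaré Probab. Stat. **46**, 135 (2010); arXiv:0804.2378.

[10] J. Bourgain, Geom. Funct. Anal. **24**, 49 (2014); arXiv:1307.6867.

[11] J. Paik and Y. Shmalo, arXiv:2612.37168.

[12] B. Simon and M. Taylor, Commun. Math. Phys. **101**, 1 (1985); J. Bezerra and P. Duarte, arXiv:2208.03575.

[13] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

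[14] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[15] I. M. Gelfand and L. A. Dikii, Russian Math. Surveys **30**(5), 77 (1975).

[16] G. V. Chudnovsky, *Contributions to the Theory of Transcendental Numbers* (AMS, 1984).

[17] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).

[18] J. Lewis and D. Zagier, Ann. Math. **153**, 191 (2001).

[19] E. Hecke, Math. Ann. **112**, 664 (1936).

[20] É. Le Page, Ann. Inst. H. Poincaré Probab. Stat. **25**, 109 (1989).

[21] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).
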